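\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Convexity on contact manifolds]{The convexity theorem for compact group actions on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $G$ act effectively on a compact connected cooriented contact manifold. If $\dim G>2$, we prove that the moment cone in the Weyl chamber is a convex rational polyhedral cone, that the moment map is open modulo $G$ as a map to this cone, and that every nonzero fiber is connected and carries the whole fundamental group. No transversality or cleanness assumption is made. The same holds for a $2$-torus when the zero level is nonempty, a case left open by Chiang and Karshon. The proof rests on a local-to-global principle for maps that are not proper. It also applies to compact locally conformally symplectic manifolds, with no Lee type assumption.
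\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a nontrivial compact connected Lie group, and $\ft^*_+\subset\ft^*\subset\g^*$ is a closed Weyl chamber. Let $(X,\omega)$ be a symplectic $G$-manifold with an equivariant moment map $\Phi\colon X\to\g^*$, so that $d\Phi^A=-\iota(A_X)\omega$ for $A\in\g$. Let $\phi(x)$ be the unique point of $\ft^*_+$ on the coadjoint orbit of $\Phi(x)$. The map $\phi\colon X\to\ft^*_+$ is continuous, and it equals $\Phi$ if $G$ is a torus. Put
\[
C=\phi(X)\cup\{0\}=(\Phi(X)\cap\ft^*_+)\cup\{0\}.
\]
A \emph{rational polyhedral cone} is the set of nonnegative linear combinations of finitely many weights. Equivalently, it is a finite intersection of half-spaces $\{v\ge0\}$ with $v$ in the integral lattice of $\ft$.

If $G$ acts on a cooriented contact manifold $M$, it preserves a contact form $\alpha$. The symplectization $X=M\times\R_{>0}$, with $\omega=d(t\alpha)$, then has the moment map $\Phi^A(m,t)=t\,\alpha_m(A_M)$, and $C$ is called the \emph{moment cone}.

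\subsection*{Known results}
Let $M$ be compact and connected, and let the action be effective.

Lerman \cite{Le}, generalizing a theorem of Banyaga and Molino on toric actions, treated the case where $G$ is a torus, $\dim G>2$ and $0\notin\Phi(X)$. He proved that $C$ is a convex rational polyhedral cone and that $\Phi$ has connected fibers.

Chiang and Karshon \cite{CK} removed the assumption $0\notin\Phi(X)$. For every torus of dimension greater than $2$, they proved that $C$ is a convex polyhedral cone, that the nonzero fibers are connected, and that $\Phi$ is open onto its image. In their introduction they leave undecided the case of a $2$-torus with $0\in\Phi(X)$.

For nonabelian $G$, the best result I know is due to Lin and Sjamaar \cite[\S4.5]{LS}. They prove that $C$ is a convex polyhedral cone if the action is \emph{clean} with respect to an invariant contact form; see also the discussion in \cite{Sh}. Li \cite{Li} studied fundamental groups under the same assumption. Cleanness is restrictive: for instance, it never holds when $G$ is semisimple (Remark~\ref{rem:clean}).

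\subsection*{New results}
Call an effective Hamiltonian action \emph{exceptional} in the following two cases.
\begin{enumerate}
\item[(E1)] $G$ is a circle and $\Phi$ takes both positive and negative values.
\item[(E2)] $G$ is a $2$-torus, $0\notin\Phi(X)$, and $\Phi(X)$ lies in no closed half-plane bounded by a line through $0$.
\end{enumerate}
In particular, an action with $\dim G>2$ is never exceptional.

\begin{main}\label{thm:A}
Let $G$ act effectively on a compact connected cooriented contact manifold $M$ with symplectization $X$. If the action is not exceptional, then the following hold.
\begin{enumerate}
\item[(a)] $C$ is a convex rational polyhedral cone, and $\phi\colon X\to C$ is open.
\item[(b)] For every nonzero $\mu\in\Phi(X)$, the fiber $\Phi^{-1}(\mu)$ is path connected, and $\pi_1(\Phi^{-1}(\mu))\to\pi_1(X)$ is surjective.
\item[(c)] The local moment cone at $x\in X$ (see Theorem~\ref{thm:local}) is $C_x=C+\R\phi(x)$. In particular, $C=C_x$ for every $x\in\Phi^{-1}(0)$.
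\item[(d)] For every nonzero $\mu\in\Phi(X)$, the number of ends of the reduced space $\Phi^{-1}(G\mu)/G$ equals the number of components of $\Phi^{-1}(0)$.
\end{enumerate}
\end{main}

This improves on the known results in three ways.
\begin{itemize}
\item It covers every nonabelian compact connected group, with no further hypothesis on the action.
\item It settles the $2$-torus case left open in \cite{CK}.
\item It strengthens connectedness of the fibers to surjectivity onto $\pi_1(X)=\pi_1(M)$. This goes beyond \cite{Le,CK} even under Lerman's original hypotheses.
\end{itemize}
For $\dim G\ge2$ the hypothesis is optimal: (a) and (b) both hold \emph{if and only if} the action is not exceptional (Proposition~\ref{prop:sharp}). The zero fiber can be disconnected for every $G$, and (d) says when this happens.

Parts (a)--(c) do not need the contact structure. A discrete scaling symmetry is enough.

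\begin{main}\label{thm:B}
Let $X$ be a connected Hamiltonian $G$-manifold whose action is effective and not exceptional. Suppose that a discrete group $\Gamma$ acts on $X$ properly and cocompactly by diffeomorphisms, and that
\[
\Phi\circ\gamma=\chi(\gamma)\,\Phi\qquad(\gamma\in\Gamma)
\]
for a nontrivial homomorphism $\chi\colon\Gamma\to\R_{>0}$. Then \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\end{main}

Here it is part of the conclusion that $C$ is a cone. Theorem~\ref{thm:B} applies to the symplectic covering of a compact locally conformally symplectic manifold (Corollary~\ref{cor:lcs}). In that setting, Belgun, Goertsches and Petrecca \cite{BGP} (for tori) and Chen, Sjamaar and Yang \cite{CSY} (for general $G$) proved convexity theorems under Lee type assumptions. For the moment cone we need no such assumption.

\subsection*{Method}
We follow the local-to-global approach of Condevaux, Dazord and Molino \cite{CDM}, developed in \cite{HNP,BK,CK}. That approach uses compactness of the fibers to glue local models along a fiber. Our fibers need not be compact. The new ingredient is a scale-invariant estimate, \eqref{eq:uniform} below, which replaces properness. We then straighten paths by Birkhoff's midpoint process. The idea of working over open half-spaces is taken from \cite{Le}. The local input is due to Sjamaar and Knop.

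\section{Charts}

We use the following elementary fact repeatedly.

\begin{lemma}\label{lem:F}
Let $h\colon U\to D$ be a continuous open surjection with connected fibers. If $A\subset D$ is connected, then $h^{-1}(A)$ is connected. If $A$ is dense, then $h^{-1}(A)$ is dense.
\end{lemma}

\begin{proof}
The restriction $h^{-1}(A)\to A$ is open. In a partition of $h^{-1}(A)$ into two open sets, both sets are unions of fibers, so the partition descends to $A$. The second statement follows from openness.
\end{proof}

Let $f\colon Y\to E$ be a continuous map from a manifold to a Euclidean space. A \emph{chart} for $f$ is a pair $(U,P)$, with $U\subset Y$ nonempty and open and $P\subset E$ closed and convex, such that
\begin{itemize}
\item $f(U)$ is a convex subset of $P$, and
\item $f\colon U\to P$ is open and has connected fibers.
\end{itemize}
If $(U,P)$ and $(U',P')$ are charts, then $f(U\cap U')$ is open in both $P$ and $P'$. Hence $P$ and $P'$ coincide near every point of $f(U\cap U')$.

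\begin{theorem}[{Sjamaar \cite[Thm.~6.5]{Sj}; Knop \cite[Thms.~2.2, 2.3, 5.1]{Kn}}]\label{thm:local}
Let $x$ be a point of any Hamiltonian $G$-manifold. There is a unique set $C_x\subset\ft^*$ such that $C_x-\phi(x)$ is a rational polyhedral cone and the orbit $Gx$ has arbitrarily small invariant open neighborhoods $U$ for which $(U,C_x)$ is a chart for $\phi$.
\end{theorem}

To control fundamental groups we need charts on the universal cover, to which the action of $G$ need not lift.

\begin{lemma}\label{lem:cover}
Let $X$ be a connected Hamiltonian $G$-manifold with universal cover $p\colon\widetilde X\to X$. Every $\tilde x\in\widetilde X$ lies in a chart for $\phi\circ p$ of the form $(\widetilde U,C_{p(\tilde x)})$.
\end{lemma}

\begin{proof}
Let $x=p(\tilde x)$, let $H$ be the identity component of the stabilizer of $x$, and let $S\subset X$ be a slice at $x$ diffeomorphic to a ball. The natural map $X'=G\times_HS\to X$ is an equivariant local diffeomorphism. It makes $X'$ a Hamiltonian $G$-manifold whose local cone at $[1,x]$ is $C_x$. Theorem~\ref{thm:local} gives a chart $(U',C_x)$ with $U'=G\times_HS'$, where $S'$ is an $H$-invariant open neighborhood of $x$ in $S$.

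The induced map $S'/H=U'/G\to C_x$ is open and has connected fibers. So is $S'\to S'/H$, because $H$ is connected. By Lemma~\ref{lem:F}, $\phi\colon S'\to C_x$ is open and has connected fibers. Its image is the image of $U'$, which is convex.

The universal covering group $\widetilde G$ acts on $\widetilde X$. Let $\sigma\colon S\to\widetilde X$ be the lift with $\sigma(x)=\tilde x$. The map
\[
m\colon\widetilde G\times S'\to\widetilde X,\qquad m(g,s)=g\,\sigma(s),
\]
is a submersion, and $\phi(p(m(g,s)))=\phi(s)$. Let $\widetilde U$ be its image, which is open. Each fiber of $\phi\circ p$ on $\widetilde U$ is the image under $m$ of a connected set. For open $W\subset\widetilde U$, the set $\phi(p(W))=\phi(\operatorname{pr}_{S'}m^{-1}(W))$ is open in $C_x$. Thus $(\widetilde U,C_x)$ is a chart.
\end{proof}

\section{A local-to-global principle without properness}

\begin{theorem}\label{thm:LG}
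Let $Y$ be a connected manifold, $E$ a Euclidean space, and $f\colon Y\to E$ a continuous map, not identically zero, such that every point of $Y$ lies in a chart. Let a discrete group $\Gamma$ act properly and cocompactly on $Y$, with $f\circ\gamma=\chi(\gamma)f$ for a nontrivial homomorphism $\chi\colon\Gamma\to\R_{>0}$. Let $L$ be the linear span of $f(Y)$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\dim L\ge3$;
\item[(ii)] some nonzero linear function on $L$ is nonnegative on $f(Y)$;
\item[(iii)] $\dim L=2$ and $0\in f(Y)$.
\end{enumerate}
Then $C=f(Y)\cup\{0\}$ is a closed convex cone, $f\colon Y\to C$ is open, and $f^{-1}(a)$ is connected for every nonzero $a\in C$.
\end{theorem}

The proof occupies this section. Since $Y$ is connected, the sets $P$ of all charts have the same affine hull, namely that of $f(Y)$. This hull is invariant under a nontrivial dilation, so it contains $0$ and equals $L$. Hence, for every chart, $f(U)$ is a convex set with nonempty interior in $L$. We write $B(a,r)$ for open balls in $E$.

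\subsection{A uniform atlas}
By cocompactness, we can choose finitely many charts $(U_k,P_k)$ and open sets $V_k$ with compact closure $\overline V_k\subset U_k$, such that the $\Gamma$-translates of the $V_k$ cover $Y$. For $i=(\gamma,k)$ put
\[
U_i=\gamma U_k,\qquad V_i=\gamma V_k,\qquad P_i=\chi(\gamma)P_k .
\]
Each $(U_i,P_i)$ is a chart. From now on, indices of charts are such pairs.

\begin{lemma}
There is $\varepsilon\in(0,1)$ such that, with $B_a=B(a,\varepsilon|a|)$,
\begin{equation}\label{eq:uniform}
y\in V_i\cap V_j\quad\Longrightarrow\quad P_i\cap B_{f(y)}\subset f(U_i\cap U_j)
\end{equation}
for all $i$ and $j$, including $i=j$.
\end{lemma}

\begin{proof}
Fix $(i,j)$. The compact set $f(\overline V_i\cap\overline V_j)$ is disjoint from the closed set $P_i\setminus f(U_i\cap U_j)$. So \eqref{eq:uniform} holds for this pair if $\varepsilon$ is small enough. The same $\varepsilon$ works for all $\Gamma$-translates of the pair, because $B_{\lambda a}=\lambda B_a$ for $\lambda>0$. The action is proper, so only finitely many $\Gamma$-orbits of pairs $(i,j)$ have $V_i\cap V_j\neq\emptyset$.
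\end{proof}

Call a connected component of a fiber $f^{-1}(a)$ with $a\ne0$ a \emph{leaf}. For $b\in f(U_i)\setminus\{0\}$, let $s_i(b)$ be the leaf containing the connected set $U_i\cap f^{-1}(b)$. Note that $s_i=s_j$ on $f(U_i\cap U_j)\setminus\{0\}$.

Let $\ell$ be a leaf over $a$. Choose $i$ such that $V_i$ meets $\ell$, and put
\begin{equation}\label{eq:leaf}
D_\ell=P_i\cap B_a,\qquad s_\ell=s_i|_{D_\ell}.
\end{equation}
This makes sense because $D_\ell\subset f(U_i)\setminus\{0\}$ by \eqref{eq:uniform}. If $V_i\cap V_j$ meets $\ell$, then \eqref{eq:uniform}, applied to $(i,j)$ and to $(j,i)$, shows that $i$ and $j$ give the same pair $(D_\ell,s_\ell)$. Since $\ell$ is connected, \emph{the pair $(D_\ell,s_\ell)$ does not depend on $i$}. No compactness of $\ell$ is needed here.

\begin{lemma}\label{lem:unique}
The set $\Sigma$ on which $s_i=s_j$ is open and closed in $F=(f(U_i)\cap f(U_j))\setminus\{0\}$. The sets $P_i$ and $P_j$ coincide near every point of $\Sigma$.
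\end{lemma}

\begin{proof}
Let $b\in F$. Choose points $y\in U_i$ and $y'\in U_j$ over $b$, and indices $k,k'$ with $y\in V_k$ and $y'\in V_{k'}$. Near $b$, the pair $(P_i,s_i)$ coincides with $(P_k,s_k)$, and $(P_j,s_j)$ coincides with $(P_{k'},s_{k'})$.

Suppose $b\in\Sigma$. Then $V_k$ and $V_{k'}$ meet the same leaf over $b$. By \eqref{eq:leaf}, the pairs $(P_k,s_k)$ and $(P_{k'},s_{k'})$ coincide on $B_b$. This proves that $\Sigma$ is open, and it proves the last assertion.

Now suppose that $b$ is a limit of points $b_n\in\Sigma$, and put $\ell_n=s_i(b_n)=s_j(b_n)$. The set $f(U_i\cap V_k)$ is a neighborhood of $b$ in $P_i$, so $\ell_n$ meets $V_k$ for large $n$. Likewise $\ell_n$ meets $V_{k'}$. Also $b\in B_{b_n}$ for large $n$, since $b\neq0$. Therefore
\[
s_i(b)=s_k(b)=s_{\ell_n}(b)=s_{k'}(b)=s_j(b).\qedhere
\]
\end{proof}

Call a ball $B=B(c,r)$ \emph{small} if $0<r\le\varepsilon|c|/3$. Then $0\notin B$, and $B\subset B_a$ for every $a\in B$. A \emph{sheet} over $B$ is a component of $f^{-1}(B)$.

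\begin{lemma}\label{lem:sheet}
Let $N$ be a sheet over a small ball $B$. Then $f(N)$ is convex and closed in $B$, and $f\colon N\to f(N)$ is open with connected fibers.
\end{lemma}

\begin{proof}
Consider only those $i$ for which $f(V_i)$ meets $B$. By \eqref{eq:uniform}, the set $D_i=P_i\cap B$ lies in $f(U_i)$. Put
\[
N_i=\bigcup_{b\in D_i}s_i(b).
\]
Then $N_i\supset U_i\cap f^{-1}(B)$, so the $N_i$ cover $f^{-1}(B)$.

Suppose that $N_i$ meets $N_j$. Then $s_i=s_j$ at one point of the convex set $D_i\cap D_j$. By Lemma~\ref{lem:unique}, $s_i=s_j$ on all of $D_i\cap D_j$, and this set is open in both $D_i$ and $D_j$. It is also closed in both. Hence $D_i=D_j$ and $N_i=N_j$.

It follows that $N_i$ is the union of the open sets $U_j\cap f^{-1}(B)$ over those $j$ with $N_j=N_i$. So $N_i$ is open, and $f\colon N_i\to D_i$ is an open surjection. Its fibers are leaves, so $N_i$ is connected by Lemma~\ref{lem:F}. The $N_i$ are therefore exactly the sheets over $B$.
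\end{proof}

\subsection{Convexity over a half-space}
Write $y\sim y'$ if $y$ and $y'$ lie in the same component of $f^{-1}([f(y),f(y')])$. This relation is not assumed to be transitive. By Lemmas~\ref{lem:sheet} and~\ref{lem:F}, it holds for any two points of one sheet over a small ball. An \emph{open half-space} means a set $\Omega=\{a\in E:\langle a,v\rangle>0\}$ with $v\ne0$.

\begin{lemma}\label{lem:half}
Let $\Omega$ be an open half-space and $N$ a component of $f^{-1}(\Omega)$. Then $y\sim y'$ for all $y,y'\in N$. Moreover, $f(N)$ is convex and closed in $\Omega$, and $f\colon N\to f(N)$ is open with connected fibers.
\end{lemma}

\begin{proof}
Join $y$ to $y'$ by a path in $N$. The convex hull $K$ of its image under $f$ is a compact subset of $\Omega$. Choose $r>0$ such that $B(c,2r)$ is small for all $c\in K$. A \emph{chain} is a sequence $y=y_0,y_1,\dots,y_n=y'$ such that, for all $k$,
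\[
a_k:=f(y_k)\in K,\qquad |a_{k+1}-a_k|<r,\qquad y_k\sim y_{k+1}.
\]
A sufficiently fine subdivision of the path gives a chain with $n\geq 2$.

For $0<k<n$ put $m_k=(a_{k-1}+a_{k+1})/2$. The points $y_{k-1},y_k,y_{k+1}$ lie in one sheet over $B(a_k,r)$. That sheet has convex image, so it contains a point $y_k^*$ over $m_k$. Replacing $y_k$ by $y_k^*$ gives a new chain, and $y_k\sim y^*_k$. This move lowers $\sum_j|a_{j+1}-a_j|^2$ by $2|a_k-m_k|^2$.

Repeat the move indefinitely, each time at an index that maximizes $|a_k-m_k|$. The sum stays nonnegative, so $\max_k|a_k-m_k|\to0$. Thus the second differences of $(a_k)$ tend to zero, while $a_0$ and $a_n$ stay fixed. Hence
\[
a_k\longrightarrow c_k:=a_0+\tfrac kn(a_n-a_0).
\]
Note that $c_k\in K$ and $|c_{k+1}-c_k|<r$.

From some stage on, $a_k\in B(c_k,r)$ for all $k$. Since $y_k\sim y_k^*$ at every move, $y_k$ then stays in one fixed sheet $N_k$ over $B(c_k,r)$. The image of $N_k$ is closed in this ball, so $N_k$ contains a point $z_k$ over $c_k$. Take $z_0=y$ and $z_n=y'$. Because $y_k\sim y_{k+1}$, the sets $N_k$ and $N_{k+1}$ lie in one sheet over $B(c_k,2r)$. So $z_k\sim z_{k+1}$. All the $c_k$ lie on $[a_0,a_n]$, and therefore $y\sim y'$.

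The connected set that joins $y$ to $y'$ over $[f(y),f(y')]$ lies in $N$. It follows that $f(N)$ is convex and that $f|_N$ has connected fibers. It also follows that, for each small ball $B\subset\Omega$, the set $N\cap f^{-1}(B)$ is empty or a single sheet. Lemma~\ref{lem:sheet} now gives the remaining assertions.
\end{proof}

\subsection{Passing around the origin}

\begin{lemma}\label{lem:conn}
For every open half-space $\Omega$, the set $f^{-1}(\Omega)$ is connected or empty.
\end{lemma}

\begin{proof}
We begin with an observation. Let $R\subset L$ be closed. For a chart $(U,P)$, let $O$ be the interior of $f(U)$ in $L$; it is convex and dense in $f(U)$. Suppose that $O\setminus R$ is connected and dense in $O$ for every chart. Then $f(U)\setminus R$ is connected and dense in $f(U)$. By Lemma~\ref{lem:F}, $U\setminus f^{-1}(R)$ is connected and dense in $U$. The charts cover the connected space $Y$, so $Y\setminus f^{-1}(R)$ is connected.

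\smallskip
\emph{Cases \textup{(i)} and \textup{(ii)}.}
Fix $y$ with $a=f(y)\ne0$, and take $R=\R_{\le0}\,a$. In case (i), removing part of a line from $O$ leaves a connected dense set. In case (ii), the given linear function is positive on $O$ and nonpositive on $R$, so $O\cap R=\emptyset$. In both cases $Y_a=Y\setminus f^{-1}(R)$ is connected.

Let $z\in Y_a$. Then $0\notin[a,f(z)]$, so some open half-space $\Omega'$ contains $a$ and $f(z)$. The component $N$ of $f^{-1}(\Omega')$ containing $z$ is a neighborhood of $z$ in $Y_a$. If $y\sim w$ for one $w\in N$, then $y\in N$. By Lemma~\ref{lem:half}, $y\sim w$ then holds for all $w\in N$. Hence $\{w\in Y_a:y\sim w\}$ is open and closed in $Y_a$. It contains $y$, so it equals $Y_a$.

If now $y,y'\in f^{-1}(\Omega)$, then $y'\in Y_a$. Hence $y\sim y'$, and the two points lie in one component of $f^{-1}(\Omega)$.

\smallskip
\emph{Case \textup{(iii)}.}
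Taking $R=\{0\}$ shows that $Y^\times=Y\setminus f^{-1}(0)$ is connected. Fix a chart $(U,P)$ with $0\in f(U)$, and a ball $B=B(0,\delta)$ with $P\cap B\subset f(U)$. Let $\mathcal A$ be the set of $y\in Y^\times$ whose component in $f^{-1}(\R_{>0}f(y))$ meets $U$. It contains the nonempty set $U\cap Y^\times$.

Let $\Omega'$ be any open half-space, and let $N$ be a component of $f^{-1}(\Omega')$ that meets $\mathcal A$. We claim that $N\subset\mathcal A$.

First, $N$ meets $U$. The set $U\cap f^{-1}(\Omega')$ is connected by Lemma~\ref{lem:F}, so it lies in $N$. Choose $b\in f(U)\cap\Omega'$. By convexity of $f(U)$, we have $sb\in f(U)\cap\Omega'\subset f(N)$ for $0<s\le1$. The set
\[
D=P\cap B\cap\Omega'=f(U\cap N)\cap B
\]
is therefore a nonempty subset of the convex set $f(N)\cap B$. It is closed in that set because $P$ is closed, and it is open there by Lemma~\ref{lem:half}. Hence $D=f(N)\cap B$.

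Now let $y\in N$ and $a=f(y)$. Choose $t\in(0,1)$ with $ta\in B$. For small $s>0$ we have $ta+(1-t)sb\in f(N)\cap B\subset P$. Letting $s\to0$ gives $ta\in P$, so $ta\in D$. Thus some $u\in U\cap N$ lies over $ta$. By Lemma~\ref{lem:half}, $y\sim u$, so $y\in\mathcal A$. This proves the claim.

As $\Omega'$ varies, the components of the sets $f^{-1}(\Omega')$ form an open cover of $Y^\times$. By the claim, $\mathcal A$ is open and closed in $Y^\times$, so $\mathcal A=Y^\times$. Consequently every component of $f^{-1}(\Omega)$ meets the connected set $U\cap f^{-1}(\Omega)$, and there is at most one component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LG}]
By Lemmas~\ref{lem:half} and~\ref{lem:conn}, for every open half-space $\Omega$ the set $C\cap\Omega$ is convex and closed in $\Omega$, and $f\colon f^{-1}(\Omega)\to C\cap\Omega$ is open with connected fibers. So $C$ is closed, the nonzero fibers are connected, and $f\colon Y\setminus f^{-1}(0)\to C$ is open.

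Choose $\lambda\ne1$ in $\chi(\Gamma)$. If $0\neq a\in C$, then $\lambda^na\in C$ for all $n\in\mathbb Z$. These points lie in one open half-space, so $\R_{\ge0}\,a\subset C$. Thus $C$ is a cone. Let $a,b\in C$. If $0\notin[a,b]$, then $a$ and $b$ lie in one open half-space, and $[a,b]\subset C$. Otherwise $[a,b]=[a,0]\cup[0,b]\subset C$. Thus $C$ is convex.

It remains to prove openness at a point $y\in f^{-1}(0)$. Take a chart $(U,P)$ containing $y$ and a ball $B$ centered at $0$ with $P\cap B\subset f(U)$. The set $(C\cap B)\setminus\{0\}$ is connected, since either $\dim C\ge2$, or (ii) holds and $C$ is a ray. Its subset
\[
(P\cap B)\setminus\{0\}=f(U\setminus f^{-1}(0))\cap B
\]
is nonempty, closed and open. Hence $P\cap B=C\cap B$. Since $f\colon U\to P$ is open, $f$ maps neighborhoods of $y$ to neighborhoods of $0$ in $C$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
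Let $p\colon Y\to X$ be the universal cover, and put $f=\phi\circ p\colon Y\to\ft^*$. By Lemma~\ref{lem:cover}, every point of $Y$ lies in a chart.

Let $\widetilde\Gamma$ be the discrete group of pairs $(\gamma,\tilde\gamma)$, where $\gamma\in\Gamma$ and $\tilde\gamma\colon Y\to Y$ is a lift of $\gamma$. Then $f\circ\tilde\gamma=\chi(\gamma)f$, and $Y/\widetilde\Gamma=X/\Gamma$ is compact. The action of $\widetilde\Gamma$ is proper. Indeed, for compact $K\subset Y$, only finitely many $\gamma$ satisfy $\gamma p(K)\cap p(K)\ne\emptyset$, and each has only finitely many lifts with $\tilde\gamma K\cap K\ne\emptyset$.

\smallskip
\emph{One of \textup{(i)}--\textup{(iii)} holds.}
Let $L$ be the span of $\phi(X)$. Since the action is effective, $\Phi(X)$ spans $\g^*$. In particular $L\ne0$.

If $G$ is a torus, then $L=\g^*$. In this case, not being exceptional means exactly that one of (i)--(iii) holds.

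Let $G$ be nonabelian. If every simple coroot vanished on $L$, then $\phi(X)$ would consist of $G$-fixed vectors. So would $\Phi(X)$, which then could not span $\g^*$. Hence some simple coroot is nonzero on $L$. It is nonnegative on $\ft^*_+$, so (ii) holds.

\smallskip
\emph{Proof of \textup{(a)} and \textup{(c)}.}
By Theorem~\ref{thm:LG}, $C$ is a closed convex cone and $f\colon Y\to C$ is open. Hence $\phi\colon X\to C$ is open. For a chart $(U,C_x)$ at $x$, the set $\phi(U)$ is open in both $C$ and $C_x$, so these two sets coincide near $a=\phi(x)$. Since $C_x$ is a cone with vertex $a$, and $C$ is a convex cone containing $a$,
\[
C_x=a+\R_{\ge0}(C-a)=C+\R a .
\]
This is (c). In particular $C_x=C_x-a$, so $C_x$ is itself a rational polyhedral cone, and it contains $C$.

If $\dim C=1$, then $C$ is a ray. It lies in the rational line $C_x$, for any $x$ with $\phi(x)\ne0$, and so it is rational.

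Suppose $\dim C\ge2$, and let $\mathbb S$ be the unit sphere in $\ft^*$. Cover the compact set $C\cap\mathbb S$ by finitely many open sets $O_k$ such that $C\cap O_k=C_{x_k}\cap O_k$ for some $x_k\in X$. Then $C'=\bigcap_kC_{x_k}$ is a rational polyhedral cone containing $C$, and $C'\cap O_k=C\cap O_k$ for all $k$. So $C\cap\mathbb S$ is nonempty, open and closed in $C'\cap\mathbb S$. The latter is connected, because $C'$ is a convex cone of dimension at least $2$. Hence $C=C'$, which proves (a).

\smallskip
\emph{Proof of \textup{(b)}.}
By equivariance we may assume $\mu\in\ft^*_+$. Put $F=\phi^{-1}(\mu)=\Phi^{-1}(G\mu)$.

The space $F$ is locally path connected. Indeed, $F$ is homeomorphic to the zero level of the moment map on the product of $X$ with the coadjoint orbit of $-\mu$. By the local normal form \cite[\S2]{SL}, a zero level is homeomorphic, near any one of its points, to a neighborhood of $[1,0]$ in $G\times_HQ$. Here $H$ is the stabilizer of the point, and $Q$ is the zero set of a homogeneous quadratic map on a vector space.

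By Theorem~\ref{thm:LG}, $p^{-1}(F)$ is connected, hence path connected. Therefore $F$ is path connected and $\pi_1(F)\to\pi_1(X)$ is onto. Finally, $F=G\times_{G_\mu}\Phi^{-1}(\mu)$ is a fiber bundle over the coadjoint orbit $G\mu$, which is simply connected. The homotopy exact sequence shows that $\Phi^{-1}(\mu)$ is path connected and that $\pi_1(\Phi^{-1}(\mu))\to\pi_1(F)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (a)--(c), apply Theorem~\ref{thm:B} to the group $\Gamma\cong\mathbb Z$ generated by $(m,t)\mapsto(m,2t)$.

For (d), assume $\mu\in\ft^*_+$ and write $\phi(m,t)=t\psi(m)$. Put
\[
Z=\psi^{-1}(0),\qquad M_\mu=\psi^{-1}(\R_{>0}\mu).
\]
Then $\Phi^{-1}(0)=Z\times\R_{>0}$. The projection $X\to M$ identifies $\phi^{-1}(\mu)$ equivariantly with $M_\mu$. The set $M_\mu\cup Z$ is compact. Since $\phi\colon X\to C$ is open, $Z$ lies in the closure of $M_\mu$.

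For $z\in Z$, take an invariant chart $U$ at $(z,1)$, and let $O_z$ be its projection to $M$. This is an arbitrarily small invariant open neighborhood of $Gz$. The sets $O_z\cap Z$ and $O_z\cap M_\mu$ are the projections of $U\cap\phi^{-1}(0)$ and $U\cap\phi^{-1}(\R_{>0}\mu)$. So both are connected, by Lemma~\ref{lem:F}. In particular the compact set $Z$ has finitely many components $Z_1,\dots,Z_k$. Each is invariant, because $G$ is connected.

Put $W_j=\bigcup_{z\in Z_j}O_z$. We can make the $W_j$ pairwise disjoint and arbitrarily small neighborhoods of the $Z_j$. If $O_z\cap O_{z'}$ meets $Z_j$, then it meets $M_\mu$. Since $Z_j$ is connected, $W_j\cap M_\mu$ is therefore connected. It is not relatively compact in $M_\mu$, because its closure contains $Z_j$.

The sets $M_\mu\setminus\bigcup_jW_j$ are compact and invariant, and every compact subset of $M_\mu$ lies in one of them. The complement of each has exactly $k$ components. These components are invariant, and none is relatively compact. Hence $M_\mu/G$ has exactly $k$ ends.
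\end{proof}

\section{Sharpness}

\begin{proposition}\label{prop:sharp}
In case \textup{(E2)}, at least one of \textup{(a)} and \textup{(b)} always fails.
\end{proposition}

\begin{proof}
Suppose both hold. A convex cone in $\R^2$ that lies in no closed half-plane is all of $\R^2$. So $\Phi\colon X\to\R^2\setminus\{0\}$ is an open surjection with connected fibers. By (b), $\Phi$ is trivial on $\pi_1(X)$, so it lifts to the universal cover of $\R^2\setminus\{0\}$. The lift is constant on the fibers of $\Phi$. It therefore descends to a continuous section of that cover, which is impossible.
\end{proof}

Both exceptional cases occur. Take $M=T^3$ with
\[
\alpha=\cos(n\tau)\,d\theta_1+\sin(n\tau)\,d\theta_2,\qquad n\ge2.
\]
The torus that rotates $\theta_1$ and $\theta_2$ is of type (E2), and the circle that rotates $\theta_1$ is of type (E1). In both cases each nonzero fiber has $n$ components. Convexity itself can fail in case (E2); see \cite{Le,CK}.

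Chiang and Karshon observed that the zero fiber can be disconnected. This happens for every $G$. If $M$ is the cosphere bundle of $G\times S^1$, then $\Phi^{-1}(0)\cong G\times S^1\times(\R\setminus\{0\})$. The nonzero reduced spaces are copies of $T^*S^1$, which has two ends, in agreement with (d).

\begin{remark}\label{rem:clean}
Put $\Psi^A=\alpha(A_M)$, and let $\mathfrak n_m$ be the ideal of those $A\in\g$ for which $\Psi^A$ is locally constant near $Gm$. Cleanness in the sense of \cite{LS} means the following: whenever the Reeb vector at $m$ is tangent to $Gm$, it equals $A_M(m)$ for some $A\in\mathfrak n_m$.

Let $G$ be semisimple, acting effectively on a compact connected $M$. Then $\mathfrak n_m=[\g,\mathfrak n_m]$, so by equivariance $\Psi^A=0$ near $m$ for all $A\in\mathfrak n_m$. Hence $A_M=0$ near $m$, and so $A=0$. On the other hand, for $A\ne0$ the function $\Psi^A$ has a nonzero extreme value. At a point where this value is attained, $A_M$ is a nonzero multiple of the Reeb vector. So the action is not clean for any invariant contact form. Theorem~\ref{thm:A} applies to all such actions.
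\end{remark}

\section{Two applications}

A \emph{strict locally conformally symplectic manifold} is a manifold $M$ with a nondegenerate $2$-form $\omega$ and a closed, non-exact $1$-form $\theta$ such that $d\omega=\theta\wedge\omega$. Put $d_\theta=d-\theta\wedge{}$. A \emph{twisted moment map} for an action preserving $\omega$ is an equivariant map $\Psi\colon M\to\g^*$ with $d_\theta\Psi^A=-\iota(A_M)\omega$. Let $\pi\colon X\to M$ be the smallest connected cover on which $\theta$ becomes exact, and write $\pi^*\theta=dh$. Then $e^{-h}\pi^*\omega$ is a symplectic form on $X$.

\begin{corollary}\label{cor:lcs}
Let $G$ act effectively on a compact connected strict locally conformally symplectic manifold $M$, with twisted moment map $\Psi$. The action lifts to $X$, with moment map $\Phi=e^{-h}\pi^*\Psi$. If the lifted action is not exceptional, for instance if $\dim G>2$, then \textup{(a)}, \textup{(b)} and \textup{(c)} hold for $X$. In particular
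\[
\R_{\ge0}\cdot(\Psi(M)\cap\ft^*_+)=(\Phi(X)\cap\ft^*_+)\cup\{0\},
\]
and this set is a convex rational polyhedral cone.
\end{corollary}

\begin{proof}
The lifting is standard (compare \cite{BGP}). We have
\[
0=\mathcal L_{A_M}\omega=d_\theta(\iota(A_M)\omega)+\theta(A_M)\,\omega=\theta(A_M)\,\omega,
\]
so $\theta$ vanishes on the orbits. Loops in orbits therefore lift to loops in $X$. Hence the action lifts, and it preserves $h$. Since $d\Phi=e^{-h}\pi^*d_\theta\Psi$, the map $\Phi$ is a moment map.

The deck group acts properly and cocompactly. It satisfies $h\circ\gamma=h+c_\gamma$, where the periods $c_\gamma$ are not all zero. Apply Theorem~\ref{thm:B} with $\chi(\gamma)=e^{-c_\gamma}$.
\end{proof}

The last statement has no exceptional cases and includes the zero fiber. For cotangent bundles it is due to Sjamaar and Knop \cite{Sj,Kn}.

\begin{corollary}
Let $G$ act effectively on a compact connected Liouville domain, preserving the Liouville form $\lambda$. Let $W$ be the completion, with moment map $\Phi_W^A=\lambda(A_W)$. Then $\phi_W(W)$ is a convex rational polyhedral cone, $\phi_W$ is open onto it, and every fiber of $\Phi_W$ is connected.
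\end{corollary}

\begin{proof}
Give $W\times\C$ the Liouville form $\lambda+\frac12(x\,dy-y\,dx)$, where $z=x+iy$. The group $G\times S^1$ acts with moment map $(\Phi_W,|z|^2/2)$. Choose a proper smooth function $\rho\ge0$ on $W$ that vanishes on the domain, depends only on the radial coordinate outside it, and has positive radial derivative wherever $\rho>0$.

The hypersurface $M=\{\rho+|z|^2=1\}$ is compact, invariant and transverse to the Liouville field. The union $X$ of the flow lines through $M$ is the symplectization of $M$. It contains $W\times(\C\setminus\{0\})$ as a dense subset, so it is connected. The action is not exceptional, because $|z|^2\ge0$. So Theorem~\ref{thm:A} applies.

We have $C\cap(\ft^*\times\{1\})=\phi_W(W)\times\{1\}$. Hence $\phi_W(W)$ is a polyhedron defined by rational inequalities. The Liouville flow shows that it is invariant under dilations, so it is a rational polyhedral cone. For open $O\subset W$, the set $\phi_W(O)\times\R_{>0}$ is open in $C$, which gives openness. Finally, the fiber over $(\mu,1)$ is $\Phi_W^{-1}(\mu)\times S^1$, so $\Phi_W^{-1}(\mu)$ is connected.
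\end{proof}

\end{document}
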